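# Pairs of Borel reductions and symplectic rigidity of flag bundles over toric surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a complex reductive group. We study fiber bundles over a projective toric surface that are associated with split principal $G$-bundles and have an arbitrary simply connected smooth projective $G$-variety as fiber. Suppose that two such principal bundles are topologically isomorphic and that the Chern roots of each are ordered by nefness. We prove that Kähler forms in corresponding classes are then symplectomorphic. Over $\mathbb CP^2$ the ordering condition is automatic, and we deduce strong symplectic cohomological rigidity for split flag bundles of every simple Lie type and for every Kähler class. The proof constructs one almost holomorphic $G$-bundle that has Grossberg–Karshon degenerations to both split bundles.

## 1. Introduction

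Bott–Samelson varieties can be degenerated without changing their diffeomorphism type. Grossberg and Karshon [GK] conjugated their transition functions by a one-parameter subgroup and obtained Bott manifolds in the limit. Fujita, Lee and Suh [FLS] extended the construction to flag Bott–Samelson varieties. Their limits are flag Bott manifolds, that is, towers of flag bundles whose structure groups reduce to tori (see also [KKLS]). In both cases a bundle with Borel structure group is replaced by a split bundle.

Many different split bundles have the same topology, and it is natural to ask whether symplectic geometry can tell the resulting varieties apart. For Bott manifolds, the cohomology ring determines the diffeomorphism type by a theorem of Choi, Hwang and Jang [CHJ]. Pabiniak and Tolman [PT] asked whether the cohomology ring and the symplectic class determine a toric manifold up to symplectomorphism. They proved this for rational classes on Bott manifolds with the rational cohomology of $(\mathbb CP^1)^n$. Following work of McDuff [M], Fanoe [F, §1] conjectured that two split projective bundles over $\mathbb CP^s$ that are isomorphic as symplectic bundles are symplectomorphic whenever both toric forms exist. He proved this for $s=1$, and for all $s$ when the base is sufficiently large compared with the fiber.

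The difficulty is to treat the whole Kähler cone. Over $\mathbb CP^1$, topologically isomorphic split bundles have a common holomorphic deformation. Over $\mathbb CP^2$ every split bundle is rigid, so this argument is not available.

Our main result, Theorem 2.3, treats the whole Kähler cone over a toric surface, for every reductive group and every simply connected smooth projective fiber. The fiber may be a partial flag variety or a flag Bott–Samelson variety, for instance. The theorem applies to *aligned* bundles (Definition 2.1), and over $\mathbb CP^2$ all split bundles are aligned. It says that any two Kähler forms on the two total spaces tame a common almost complex structure after a suitable diffeomorphism.

As a consequence, every cohomology ring isomorphism between split flag bundles over $\mathbb CP^2$ that matches the Kähler classes is induced by a symplectomorphism (Theorem 4.1). Fanoe's conjecture for $s=2$ is the special case of Theorem 2.3 in which the fiber is a projective space (Corollary 4.4).

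We use the Grossberg–Karshon degeneration twice, for one non-integrable bundle with two Borel reductions (Theorem 3.1). Pairs of generically transversal Borel reductions over a curve are the points of the open zastava spaces of Finkelberg and Mirković [FM]. Our description of such a pair by divisors and residues is modeled on theirs. Over a surface the divisors cross, and each crossing point has two local models, given by the two orders of a Bott–Samelson product. The choices must solve a flow problem on the Dynkin diagram. Equality of characteristic classes gives an integral solution, and the Hodge index theorem shows that it is nonnegative.

We do not settle Fanoe's conjecture for $s\ge 3$, the case of non-aligned bundles, or the question of Pabiniak and Tolman for all Bott manifolds.

Section 2 states the main theorem and extends the degeneration to almost holomorphic bundles. Section 3 constructs the bundle with two Borel reductions and proves the main theorem. Section 4 contains the applications to cohomological rigidity.

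## 2. Split bundles and their degenerations

### 2.1. Definition of aligned bundles

Let $G$ be a connected reductive algebraic group over $\mathbb C$ with maximal torus $H$ and Weyl group $W$. Let $T$ be the maximal compact subgroup of $H$, with Lie algebra $\mathfrak t$. Fix opposite Borel subgroups $B=HU$ and $B^-=HU^-$, and let $\alpha_1,\dots,\alpha_n$ be the simple roots of $B$. For $i\neq j$ we set
$$c_{ij}:=-\langle\alpha_i,\alpha_j^\vee\rangle\ge0.$$
We write $\Lambda$ for the cocharacter lattice of $H$ and $\Lambda_0\subset\Lambda$ for the coroot lattice.

Let $S$ be a smooth projective toric surface. It is simply connected, we have $\operatorname{Pic}(S)=H^2(S;\mathbb Z)$, and every nef line bundle on $S$ is globally generated (see [CLS, Chapters 6 and 12]).

Each $\xi\in H^2(S;\mathbb Z)\otimes\Lambda$ determines a holomorphic $H$-bundle $Q_\xi$. The line bundle associated with $Q_\xi$ and a character $\lambda$ has first Chern class $\langle\lambda,\xi\rangle$. We call $P_\xi:=Q_\xi\times_HG$ a *split* $G$-bundle. Note that $P_{w\xi}\cong P_\xi$ for $w\in W$.

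**Definition 2.1.** The element $\xi$ is *aligned* if there is $w\in W$ such that $\langle\alpha_i,w\xi\rangle$ is nef for all $i$.

**Example 2.2.** For $G=\mathrm{GL}(m)$, an aligned bundle is a sum $L_1\oplus\dots\oplus L_m$ in which every $L_k\otimes L_{k+1}^{-1}$ is nef. For $S=\mathbb CP^2$ and any $G$, every $\xi$ is aligned, because every cocharacter is conjugate to a dominant one.

Let $F$ be a simply connected smooth projective variety with an algebraic $G$-action, and put
$$M_\xi:=P_\xi\times_GF=Q_\xi\times_HF\xrightarrow{\ \pi\ }S .$$

Since $H^1(F;\mathbb R)=0$ and $H^3(BG;\mathbb R)=0$, the restriction $H^2_G(F;\mathbb R)\to H^2(F;\mathbb R)$ is surjective. Hence $H^2(M_\xi;\mathbb R)$ is spanned by the images of $H^2(S;\mathbb R)$ and $H^2_G(F;\mathbb R)$. It follows that all topological isomorphisms $P_{\xi'}\to P_\xi$ over $S$ induce the same isomorphism $H^2(M_\xi;\mathbb R)\to H^2(M_{\xi'};\mathbb R)$. We say that two classes *correspond* if they are matched by it.

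Recall that a closed $2$-form $\Omega$ *tames* an almost complex structure $J$ if $\Omega(v,Jv)>0$ for all $v\ne0$. The forms taming $J$ are symplectic and form a convex set. We use Moser's theorem in the following form [MS, §3.2]: the endpoints of a smooth path of cohomologous symplectic forms on a closed manifold differ by a diffeomorphism isotopic to the identity.

**Theorem 2.3.** *Let $\xi$ and $\xi'$ be aligned, and suppose that $P_\xi$ and $P_{\xi'}$ are topologically isomorphic. Let $\Omega$ and $\Omega'$ be Kähler forms on $M_\xi$ and $M_{\xi'}$.*

1. *There is a diffeomorphism $f\colon M_{\xi'}\to M_\xi$ such that $f^*\Omega$ and $\Omega'$ tame a common almost complex structure. It is isotopic to a diffeomorphism induced by a smooth isomorphism $P_{\xi'}\to P_\xi$.*
2. *If $[\Omega]$ and $[\Omega']$ correspond, then $f$ is isotopic to a symplectomorphism.*

The proof is given in §3.3.

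### 2.2. Almost holomorphic bundles

Let $A$ be a complex Lie group. An *almost holomorphic $A$-bundle* over $S$ is a smooth principal $A$-bundle with a connection, where connections that differ by a $(1,0)$-form are identified. Holomorphic bundles are examples.

If $A$ acts holomorphically on $F$, then the associated $F$-bundle has an almost complex structure. It is that of $S$ on the horizontal spaces and that of $F$ on the vertical ones. It depends continuously on the $(0,1)$-part of the connection in the $C^0$-topology.

For $\theta\in\Omega^1(S;\mathfrak t)$, let $Q_\xi^\theta$ be the almost holomorphic bundle obtained from $Q_\xi$ by adding $\theta$ to its connection. It is holomorphic over any open set on which $d\theta=0$.

Fix a Kähler form $\omega$ on $S$ and a norm on $\mathfrak t$. For a function $\psi$ we set $d^c\psi:=-d\psi\circ J$.

**Definition 2.4.** A $1$-form $\theta$ on $S$, with values in $\mathbb R$ or $\mathfrak t$, is *$\varepsilon$-small* if there is a smooth real function $\psi$ on $S$ such that
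$$|d\theta(v,Jv)|\le(\varepsilon\omega+dd^c\psi)(v,Jv)\qquad\text{for all }v\in TS.$$

The sum of an $\varepsilon$-small and an $\varepsilon'$-small form is $(\varepsilon+\varepsilon')$-small. The next lemma is a version of the usual logarithmic cut-off argument.

**Lemma 2.5.** *Let $a$ be a closed real $1$-form on an open neighborhood $V$ of a smooth curve $Z\subset S$, and let $\varepsilon>0$. There is a smooth function $\chi$, compactly supported in $V$ and equal to $1$ near $Z$, such that $\chi a$ is $\varepsilon$-small.*

*Proof.* Let $s$ be the canonical section of $\mathcal O(Z)$. Fix a Hermitian metric and put $\rho:=\log|s|^2$. The form $dd^c\rho$ extends smoothly across $Z$.

For large $L$, choose a smooth function $\beta$ with $\beta=1$ on $(-\infty,-2L]$, $\beta=0$ on $[-L,\infty)$ and $|\beta'|\le2/L$. Set $\chi:=\beta(\rho)$.

For a unit vector $v$ outside $Z$, put
$$x^2:=d\rho(v)^2+d\rho(Jv)^2=(d\rho\wedge d^c\rho)(v,Jv).$$
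There is a constant $C$, independent of $L$ and $v$, such that $|dd^c\rho(v,Jv)|\le C$ and
$$|d(\chi a)(v,Jv)|\le C|\beta'(\rho)|\,|x|\le\frac\varepsilon2+\frac{C^2}{2\varepsilon}\beta'(\rho)^2x^2 .$$

Define $\Psi$ by $\Psi''=\frac{C^2}{2\varepsilon}(\beta')^2$ and $\Psi=0$ on $(-\infty,-2L]$. Then $0\le\Psi'\le 2C^2/(\varepsilon L)$. The function $\psi:=\Psi(\rho)$ is smooth on $S$, and
$$dd^c\psi(v,Jv)\ge\frac{C^2}{2\varepsilon}\beta'(\rho)^2x^2-\frac{2C^3}{\varepsilon L}.$$
It suffices to take $L$ so large that $2C^3/(\varepsilon L)\le\varepsilon/2$. $\square$

The following proposition combines minimal coupling [GLS] with the degeneration of [GK].

**Proposition 2.6.** *For every Kähler form $\Omega$ on $M_\xi$ there is $\varepsilon>0$ with the following property. Let $\theta\in\Omega^1(S;\mathfrak t)$ be $\varepsilon$-small, and let $R$ be an almost holomorphic $B$-bundle with $R/U\cong Q_\xi^\theta$. Then there is a diffeomorphism $f\colon R\times_BF\to M_\xi$ such that $f^*\Omega$ tames the almost complex structure of $R\times_BF$. It is isotopic to one induced by a smooth isomorphism $R\times_BG\to P_\xi$. The same holds with $B^-,U^-$ in place of $B,U$.*

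*Proof.* Since $H$ is abelian, it acts holomorphically on $M_\xi$ along the fibers. By averaging and Moser's theorem we may assume that $\Omega$ is $T$-invariant. As $M_\xi$ is simply connected, there is a $T$-invariant moment map $\mu$. We normalize it by $\iota_{X^\#}\Omega=-d\langle\mu,X\rangle$, where $X^\#$ is the vector field generated by $X\in\mathfrak t$.

Put $C:=\max|\mu|$, and choose $\varepsilon$ so that $\Omega-C\varepsilon\,\pi^*\omega$ is Kähler. Let $\psi$ be as in Definition 2.4.

For $0\le\tau\le1$, the bundle $Q_\xi^{\tau\theta}$ induces on $M_\xi$ the almost complex structure
$$J_\tau=\Phi_\tau^{-1}J\Phi_\tau,\qquad \Phi_\tau(v):=v+\tau\,\theta(\pi_*v)^\# .$$
The $T$-orbits are isotropic, so $\Phi_\tau^*\Omega=\Omega+\tau\langle d\mu\wedge\pi^*\theta\rangle$. Consider the closed forms
$$\Omega_\tau:=\Omega+\tau\,d\langle\mu,\pi^*\theta\rangle+\tau C\,\pi^*dd^c\psi=\Phi_\tau^*\Omega+\tau\langle\mu,\pi^*d\theta\rangle+\tau C\,\pi^*dd^c\psi .$$
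They are all cohomologous to $\Omega$. Since $\pi_*\Phi_\tau=\pi_*$, we have
$$\Omega_\tau(v,J_\tau v)\ge(\Omega-C\varepsilon\,\pi^*\omega)(\Phi_\tau v,J\Phi_\tau v)>0\qquad(v\ne0).$$
Thus $\Omega_1$ tames $J_1$. By Moser's theorem it is the pullback of $\Omega$ under a diffeomorphism isotopic to the identity.

Because $B/H$ is contractible, we can identify $R$ smoothly with $Q_\xi\times_HB$. Its connection is then that of $Q_\xi^\theta\times_HB$ plus a $(0,1)$-form $b$ with values in $Q_\xi\times_H\operatorname{Lie}(U)$.

Choose $\gamma\in\Lambda$ with $\langle\alpha_i,\gamma\rangle>0$ for all $i$. For $z>0$, the constant gauge transformation $\gamma(z)$ preserves the connection of $Q_\xi^\theta$ and replaces $b$ by $\operatorname{Ad}_{\gamma(z)}b$. This form tends uniformly to $0$ as $z\to0$. Hence $\gamma(z)$ carries the almost complex structure of $R\times_BF$ to one arbitrarily close to $J_1$.

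Taming is an open condition, so $\Omega_1$ tames this structure for small $z$. This proves the assertion for $B$. For $B^-$ we replace $\gamma$ by $-\gamma$. $\square$

## 3. Bundles with two Borel reductions

For a connected component $I$ of the Dynkin diagram, define a $W$-invariant form on $\Lambda$ by
$$(\gamma,\delta)_I:=\sum_\alpha\langle\alpha,\gamma\rangle\langle\alpha,\delta\rangle,$$
where $\alpha$ runs over the roots of that component. We extend it to $H^2(S;\mathbb Z)\otimes\Lambda$ using the intersection product.

If $P_\xi$ and $P_{\xi'}$ are topologically isomorphic, then
$$\xi-\xi'\in H^2(S;\mathbb Z)\otimes\Lambda_0,\qquad(\xi,\xi)_I=(\xi',\xi')_I\quad\text{for all }I. \tag{3.1}$$
Indeed, the first condition compares the characteristic classes in $H^2(S;\pi_1(G))$. The second compares the Chern characters of the bundles associated with the simple ideals of $\operatorname{Lie}(G)$.

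Condition (3.1) is unchanged when $\xi$ or $\xi'$ is replaced by a Weyl conjugate. For aligned elements we may therefore assume that
$$\langle\alpha_i,\xi\rangle\ \text{ and }\ -\langle\alpha_i,\xi'\rangle\ \text{ are nef for all }i. \tag{3.2}$$

**Theorem 3.1.** *Assume (3.1) and (3.2), and let $\varepsilon>0$. There exist an $\varepsilon$-small form $\theta\in\Omega^1(S;\mathfrak t)$, an almost holomorphic $B^-$-bundle $R$ and an almost holomorphic $B$-bundle $R'$ such that*
$$R/U^-\cong Q_\xi^\theta,\qquad R'/U\cong Q_{\xi'}^\theta,\qquad R\times_{B^-}G\cong R'\times_BG$$
*as almost holomorphic bundles.*

In particular, (3.1) is equivalent to topological isomorphism for aligned bundles. We assume (3.1) and (3.2) until the proof of this theorem is complete.

### 3.1. Distribution of the crossing points

Write
$$u:=\xi-\xi'=\sum_iu_i\otimes\alpha_i^\vee,\qquad u_i\in H^2(S;\mathbb Z).$$
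By (3.2), the classes
$$p_i:=\langle\alpha_i,u\rangle=2u_i-\sum_{j\ne i}c_{ij}u_j$$
are nef. The inverse of an indecomposable Cartan matrix has positive entries. So $u_i$ is a combination, with positive coefficients, of the $p_j$ in the component of $i$. In particular $u_i$ is nef, and hence globally generated.

By Bertini's theorem we can choose smooth curves $Z_i$ of class $u_i$, possibly empty or disconnected, that meet transversally and have no triple points. Put $Z:=\bigcup_iZ_i$. Let $N_i$ be the line bundle with first Chern class $\langle\alpha_i,\xi'\rangle+u_i$.

**Proposition 3.2.** *There are partitions $Z_i\cap Z_j=W_{ij}\sqcup W_{ji}$ for $i\neq j$ such that, for every $i$, the line bundle*
$$K_i:=N_i|_{Z_i}\otimes\mathcal O_{Z_i}\Big(-\sum_{j\ne i}c_{ij}W_{ij}\Big)$$
*has degree zero on each component of $Z_i$.*

**Example 3.3.** Let $G=\mathrm{SL}(3)$ and $S=\mathbb CP^2$, with hyperplane class $h$. Take $\xi=(7,0,-7)h$ and $\xi'=(-8,3,5)h$. Then $Z_1$ and $Z_2$ have degrees $15$ and $12$, while $N_1=\mathcal O(4)$ and $N_2=\mathcal O(10)$. We need $|W_{12}|=60$ and $|W_{21}|=120$. These numbers add up to the $180$ points of $Z_1\cap Z_2$.

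*Proof of Proposition 3.2.* When $c_{ij}=0$ we choose the partition arbitrarily. We may then work with one component $I$ of the Dynkin diagram. All indices below lie in $I$, and we drop $I$ from the notation of the form.

Suppose first that $(\sum_ip_i)^2=0$. Then all products $p_i\cdot p_j$ vanish, and so do all $u_i\cdot u_j$ and $u_i\cdot p_j$. Hence the curves $Z_i$ are disjoint. The class $p_i$ is the sum of the two nef classes in (3.2), so $u_i\cdot\langle\alpha_i,\xi'\rangle=0$. Thus the nef classes $u_i$ and $-\langle\alpha_i,\xi'\rangle$ have degree zero on every component of $Z_i$, and we are done.

Now suppose that $(\sum_ip_i)^2>0$. Then $u_i^2>0$ for all $i$, and each $Z_i$ is connected. It suffices to find nonnegative integers $n_{ij}$, indexed by the oriented edges of $I$, such that
$$n_{ij}+n_{ji}=u_i\cdot u_j,\qquad\sum_jc_{ij}n_{ij}=u_i\cdot(\langle\alpha_i,\xi'\rangle+u_i). \tag{3.3}$$

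Put $d_i:=\frac12(\alpha_i^\vee,\alpha_i^\vee)$, so that $(\alpha_i^\vee,\cdot)=d_i\langle\alpha_i,\cdot\rangle$. Put $m_{ij}:=d_ic_{ij}=m_{ji}$.

The diagram $I$ is a tree. For an oriented edge $(i,j)$, let $I_{ij}$ be the component containing $i$ after this edge is deleted. Set
$$u_{ij}:=\sum_{k\in I_{ij}}u_k\otimes\alpha_k^\vee,\qquad\eta:=\xi+\xi',\qquad n_{ij}:=\frac12\Big(u_i\cdot u_j+\frac{(u_{ij},\eta)}{m_{ij}}\Big).$$

**Claim 1.** *The numbers $n_{ij}$ are integers and satisfy (3.3).*

By (3.1) we have $(u,\eta)=0$. Hence $(u_{ij},\eta)=-(u_{ji},\eta)$, which gives the first equation.

The $I$-component of $u$ equals $u_i\otimes\alpha_i^\vee+\sum_ju_{ji}$, where $j$ runs over the neighbors of $i$. Therefore
$$\sum_j(u_{ij},\eta)=d_i\,u_i\cdot\langle\alpha_i,\eta\rangle .$$
Since $\langle\alpha_i,\eta\rangle=2\langle\alpha_i,\xi'\rangle+p_i$, we obtain
$$\sum_jc_{ij}n_{ij}=\tfrac12\,u_i\cdot\Big(\sum_jc_{ij}u_j+2\langle\alpha_i,\xi'\rangle+p_i\Big)=u_i\cdot(\langle\alpha_i,\xi'\rangle+u_i).$$

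The diagram has at most one multiple edge. So there is a vertex $i_0$ such that $c_{ij}=1$ whenever $i\ne i_0$ and $j$ is the neighbor of $i$ in the direction of $i_0$. Solving (3.3) from the leaves toward $i_0$ shows that all $n_{ij}$ are integers.

**Claim 2.** *The numbers $n_{ij}$ are nonnegative.*

Call an oriented edge $(i,j)$ *good* if $c_{ij}\,u_i\cdot u_j\ge u_i^2$. The Hodge index theorem gives $(u_i\cdot u_j)^2\ge u_i^2u_j^2$. Hence at least one orientation of each edge is good.

Let $(i,j)$ be good, and let $l\ne j$ be a neighbor of $i$. From $u_i\cdot p_i\ge0$ we get
$$u_i\cdot u_l\le2u_i^2-c_{ij}\,u_i\cdot u_j\le u_i^2 .$$
The Hodge index theorem then gives
$$u_l^2\le\frac{(u_i\cdot u_l)^2}{u_i^2}\le u_i\cdot u_l .$$
Thus $(l,i)$ is good as well.

We now show by induction on $|I_{ij}|$ that every good edge satisfies $(u_{ij},u)\le m_{ij}\,u_i\cdot u_j$. With $l$ running over the neighbors of $i$ other than $j$, we have
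$$\begin{aligned}(u_{ij},u)&=d_i\,u_i\cdot p_i+\sum_l(u_{li},u)\\&\le d_i\,u_i\cdot p_i+\sum_lm_{il}\,u_i\cdot u_l\\&=2d_i\,u_i^2-m_{ij}\,u_i\cdot u_j\ \le\ m_{ij}\,u_i\cdot u_j .\end{aligned}$$

Finally, (3.2) and the nefness of the $u_k$ imply $(u_{ij},\xi)\ge0\ge(u_{ij},\xi')$. Therefore a good edge satisfies
$$|(u_{ij},\eta)|\le(u_{ij},u)\le m_{ij}\,u_i\cdot u_j.$$
This says that both $n_{ij}$ and $n_{ji}$ are nonnegative. $\square$

We fix such partitions, and use them to choose the form $\theta$.

**Lemma 3.4.** *For every $\varepsilon>0$ there is an $\varepsilon$-small form $\theta\in\Omega^1(S;\mathfrak t)$ with the following properties.*

1. *It is closed on a neighborhood $\mathcal N$ of $Z$.*
2. *Let $N_i^\theta$ be $N_i$ with the operator $\bar\partial+\alpha_i(\theta)^{0,1}$. Then $N_i^\theta|_{Z_i}$ has a holomorphic section $r_i$ with divisor $\sum_jc_{ij}W_{ij}$.*

*Proof.* By Proposition 3.2, the bundle $K_i$ is smoothly trivial and has a Hermitian metric with flat Chern connection $\nabla$. A section $e_i$ of length one satisfies
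$$\nabla e_i=-\sqrt{-1}\,a_i\otimes e_i$$
for a closed real $1$-form $a_i$ on $Z_i$. After multiplying $e_i$ by a function of modulus one, we may assume that $a_i$ vanishes near the crossing points.

Pull $a_i$ back to a tubular neighborhood of $Z_i$. If this neighborhood is thin enough, the pullback $\tilde a_i$ vanishes near every $Z_j$ with $j\ne i$.

Choose $X_i\in\mathfrak t$ with $\alpha_j(X_i)=\sqrt{-1}\,\delta_{ij}$. By Lemma 2.5, there are cut-off functions $\chi_i$ such that
$$\theta:=\sum_i\chi_i\tilde a_i\otimes X_i$$
is $\varepsilon$-small. This form is closed near $Z$, and $\alpha_i(\theta)$ restricts to $\sqrt{-1}\,a_i$ on $Z_i$. Hence $e_i$ is holomorphic for the twisted operator. We let $r_i$ be the product of $e_i$ with the canonical section of $\mathcal O_{Z_i}(\sum_jc_{ij}W_{ij})$. $\square$

### 3.2. Local models

Let $s_i$ be the canonical section of $\mathcal O(Z_i)$. The bundle $Q_\xi^\theta$ is the product of $Q_{\xi'}^\theta$ and the $H$-bundles induced from the $\mathcal O(Z_i)$ by the coroots $\alpha_i^\vee$. Therefore
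$$t:=\prod_i\alpha_i^\vee(s_i)\colon Q_{\xi'}^\theta\longrightarrow Q_\xi^\theta$$
is an isomorphism of almost holomorphic bundles over $S\setminus Z$. We write $t_i$ for the same product with the $i$th factor omitted, and $t_{ij}$ when the $i$th and $j$th factors are omitted.

Let $\phi_i\colon\mathrm{SL}(2)\to G$ be the homomorphism attached to $\alpha_i$. Let $x_i(\cdot)\subset U$ and $y_i(\cdot)\subset U^-$ be the corresponding root subgroups. For $s\in\mathbb C$ and $r\in\mathbb C^*$, put
$$g_i(s,r):=\phi_i\begin{pmatrix}s&r\\-r^{-1}&0\end{pmatrix}.$$
For $s\ne0$ we have
$$g_i(s,r)=y_i\Big(-\frac1{rs}\Big)\,\alpha_i^\vee(s)\,x_i\Big(\frac rs\Big). \tag{3.4}$$

Over $\mathcal N$ all our bundles are holomorphic. Let $V\subset\mathcal N$ be an open set on which $Q_{\xi'}^\theta$ and the $\mathcal O(Z_i)$ are holomorphically trivialized. A holomorphic isomorphism $Q_{\xi'}^\theta\times_HG\to Q_\xi^\theta\times_HG$ over $V$ is then a holomorphic map $g\colon V\to G$.

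We call two such maps $g,g'$ *equivalent* near a point if $g'=m^-gm^+$ near that point, where $m^-$ and $m^+$ are holomorphic maps to $U^-$ and $U$.

**Definition 3.5.** A holomorphic map $g\colon V\to G$ is a *model* if the following conditions hold.

- (a) On $V\setminus Z$, we have $g\in U^-tU$.
- (b) Near each point that lies on $Z_i$ and on no other curve $Z_j$, the map $g$ is equivalent to $t_i\,g_i(s_i,\tilde r_i)$. Here $\tilde r_i$ is a local holomorphic extension of $r_i$.

Condition (b) does not depend on the extension. Indeed, changing $\tilde r_i$ by a multiple of $s_i$ changes the arguments of $x_i$ and $y_i$ in (3.4) by holomorphic functions.

The definition is also independent of the trivializations. For $k\in H$ and $e\in\mathbb C^*$ we have
$$k\,g_i(s,r)\,k^{-1}=g_i(s,\alpha_i(k)r),\qquad\alpha_i^\vee(e)\,g_i(s,r)=g_i(es,er). \tag{3.5}$$
These formulas say that the parameter $r$ transforms as a section of $N_i^\theta$.

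The multiplication map $U^-\times H\times U\to G$ is an open embedding. It follows that two models are equivalent near every point that is not a crossing point.

**Lemma 3.6.** *Every point of $Z$ has a neighborhood on which a model exists.*

*Proof.* At a point that lies only on $Z_i$, the section $r_i$ does not vanish, and we take $t_i\,g_i(s_i,\tilde r_i)$.

Consider a point of $W_{ij}$. There are holomorphic units $a$ and $b$ near this point such that $r_i=a\,s_j^{c_{ij}}$ on $Z_i$ and $r_j=b$ on $Z_j$. We take the Bott–Samelson product
$$g:=t_{ij}\;g_i(s_i,a)\;g_j(s_j,b).$$

We use the following fact. The image of $\phi_j$ normalizes the unipotent radicals of the two opposite minimal parabolic subgroups attached to $\alpha_j$. For $i\ne j$, these radicals contain $x_i(\cdot)$ and $y_i(\cdot)$ respectively.

Where $s_i\ne0$, formula (3.4) gives $g_i(s_i,a)=y\,\alpha_i^\vee(s_i)\,x$, with $x$ and $y$ holomorphic. Writing $g_j=g_j(s_j,b)$, we get
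$$g=(t_{ij}\,y\,t_{ij}^{-1})\cdot t_j\,g_j\cdot(g_j^{-1}x\,g_j).$$
The outer factors take values in $U^-$ and $U$. This proves (b) along $Z_j$. Together with (3.4), it also proves (a).

Where $s_j\ne0$, we write $g_j(s_j,b)=y'\,\alpha_j^\vee(s_j)\,x'$. Moving $y'$ to the left in the same way shows that $g$ is equivalent to
$$t_{ij}\,g_i(s_i,a)\,\alpha_j^\vee(s_j)=t_i\,g_i\big(s_i,a\,s_j^{c_{ij}}\big),$$
where the equality follows from (3.5). This proves (b) along $Z_i$. $\square$

### 3.3. Gluing

*Proof of Theorem 3.1.* Choose $\theta$ as in Lemma 3.4. Cover $Z$ by finitely many open sets $V_\nu\subset\mathcal N$, $\nu\ge1$, that carry models $g^\nu$. We arrange that each crossing point lies in only one of them. Add the open set $V_0:=S\setminus Z$ with $g^0:=t$. Each $g^\nu$ is an isomorphism of almost holomorphic $G$-bundles over $V_\nu$.

For $\nu\ne\kappa$, the intersection $V_\nu\cap V_\kappa$ lies in $\mathcal N$ and contains no crossing point. So locally on it we have
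$$g^\nu=m^-_{\nu\kappa}\;g^\kappa\;(m^+_{\nu\kappa})^{-1}, \tag{3.6}$$
where $m^-_{\nu\kappa}$ and $m^+_{\nu\kappa}$ are holomorphic with values in $U^-$ and $U$.

Outside $Z$, these factors are unique because the decomposition in $U^-tU$ is unique. By continuity they are unique everywhere. Hence they are defined on all of $V_\nu\cap V_\kappa$ and satisfy the cocycle condition.

Intrinsically, $m^-_{\nu\kappa}$ is a holomorphic automorphism of $Q_\xi^\theta\times_HB^-$ that induces the identity on $Q_\xi^\theta$. Likewise, $m^+_{\nu\kappa}$ is a holomorphic automorphism of $Q_{\xi'}^\theta\times_HB$ that induces the identity on $Q_{\xi'}^\theta$.

Glue the restrictions of $Q_\xi^\theta\times_HB^-$ to the $V_\nu$ by the cocycle $m^-$, and call the result $R$. Define $R'$ from $Q_{\xi'}^\theta\times_HB$ and $m^+$ in the same way. The gluing maps are holomorphic, so $R$ and $R'$ are almost holomorphic bundles with the required quotients. By (3.6), the maps $g^\nu$ glue to an isomorphism $R'\times_BG\to R\times_{B^-}G$. $\square$

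*Proof of Theorem 2.3.* Passing to Weyl conjugates does not change the holomorphic $G$-bundles, so we may assume (3.1) and (3.2). Choose $\varepsilon$ that works in Proposition 2.6 for both $\Omega$ and $\Omega'$, and apply Theorem 3.1. We obtain a single almost complex manifold
$$(M,J):=R\times_{B^-}F\cong R'\times_BF .$$

Proposition 2.6 gives diffeomorphisms $f_1\colon M\to M_\xi$ and $f_2\colon M\to M_{\xi'}$ such that $f_1^*\Omega$ and $f_2^*\Omega'$ both tame $J$. Then $f:=f_1\circ f_2^{-1}$ satisfies (1).

If the classes correspond, then $f^*[\Omega]=[\Omega']$. The segment from $\Omega'$ to $f^*\Omega$ consists of cohomologous symplectic forms, and Moser's theorem gives (2). $\square$

**Remark 3.7.** Only two properties of $S$ were used: it is simply connected, and the nef classes $u_i$ are globally generated. Theorem 2.3 therefore holds on any simply connected smooth projective surface, for aligned $\xi,\xi'\in\operatorname{Pic}(S)\otimes\Lambda$ whose classes $u_i$ are globally generated. Over a base of higher dimension, the condition on $K_i$ is no longer a condition on its degree alone, and Proposition 3.2 does not carry over.

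## 4. Applications to cohomological rigidity

In this section, except in Corollary 4.4, the group $G$ is simple of adjoint type and $F=G/B$. When $S$ is a Hirzebruch surface, $M_\xi$ is a three-stage flag Bott manifold of general Lie type in the sense of [KKLS].

**Theorem 4.1.** *Let $\Omega$ and $\Omega'$ be Kähler forms on $M_\xi$ and $M_{\xi'}$. Let $\varphi\colon H^*(M_\xi;\mathbb Z)\to H^*(M_{\xi'};\mathbb Z)$ be an isomorphism of graded rings whose real extension sends $[\Omega]$ to $[\Omega']$. Assume one of the following conditions.*

1. *$S=\mathbb CP^2$.*
2. *$\xi$ and $\xi'$ are aligned, and $\varphi$ is the identity on $H^*(S;\mathbb Z)$.*

*Then $\varphi$ is induced by a symplectomorphism $(M_{\xi'},\Omega')\to(M_\xi,\Omega)$.*

To prove the theorem, we recall the structure of the cohomology ring. It is a free $H^*(S;\mathbb Z)$-module, and its quotient by the ideal generated by $H^2(S;\mathbb Z)$ is $H^*(G/B;\mathbb Z)$.

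Let $\mathcal X\cong H^2(G/B;\mathbb Z)$ be the weight lattice of the simply connected cover of $G$. For $\lambda$ in the root lattice, put $x_\lambda:=c_1(P_\xi\times_B\mathbb C_\lambda)$, and extend linearly to $\lambda\in\mathcal X_{\mathbb R}$. These classes and $H^2(S)$ generate $H^*(M_\xi;\mathbb R)$.

Each fixed point $wB$ gives a holomorphic section $\sigma_w$ of $\pi$, and $\sigma_w^*x_\lambda=\langle w\lambda,\xi\rangle$. Restricting to a fiber and to $\sigma_e$, we see that for $a\in H^2(S;\mathbb R)$,
$$x_\lambda+a\ \text{ is integral}\iff\lambda\in\mathcal X\ \text{ and }\ a+\langle\lambda,\xi\rangle\ \text{ is integral}. \tag{4.1}$$

Let $(\lambda_k)$ be an orthonormal basis of $\mathcal X_{\mathbb R}$ for the form dual to $(\cdot,\cdot)$. The polynomial $\sum_k\lambda_k^2$ is $W$-invariant, so
$$\sum_kx_{\lambda_k}^2=(\xi,\xi)\,[\mathrm{pt}]\in H^4(S;\mathbb R). \tag{4.2}$$
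We write $x'_\lambda$ for the analogous classes on $M_{\xi'}$.

**Lemma 4.2.** *Suppose that a graded ring isomorphism $\varphi$ preserves the subring $H^*(S;\mathbb Z)$ and sends some Kähler class to a Kähler class. Then there is a diagram automorphism $\delta$ such that $\varphi(x_\lambda)=x'_{\delta\lambda}$ for all $\lambda$.*

*Proof.* The map $\varphi$ induces an automorphism of $H^*(G/B;\mathbb Z)$, and hence an automorphism $\delta$ of $\mathcal X$. Up to sign, $\delta$ preserves the top self-intersection polynomial, which is a multiple of $\prod_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$. Coroots are primitive in the coroot lattice, so the transpose of $\delta$ permutes them. Thus $\delta$ is an automorphism of the root system.

The Kähler cone of $G/B$ is a Weyl chamber, and $\delta$ maps a point of this chamber into it. Hence $\delta$ is a diagram automorphism.

Write $\varphi(x_\lambda)=x'_{\delta\lambda}+b_\lambda$ with $b_\lambda\in H^2(S;\mathbb R)$. Apply $\varphi$ to (4.2) and subtract the same relation for $M_{\xi'}$. We get
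$$\sum_kb_{\lambda_k}\,x'_{\delta\lambda_k}\in H^4(S;\mathbb R).$$
By freeness over $H^*(S;\mathbb R)$, all $b_{\lambda_k}$ vanish. $\square$

**Lemma 4.3.** *Let $S=\mathbb CP^2$. Every graded ring isomorphism $H^*(M_\xi;\mathbb Z)\to H^*(M_{\xi'};\mathbb Z)$ sends $h$ to $\pm h$.*

*Proof.* Suppose that $y=x_\lambda+ch$ satisfies $y^3=0$ and $\lambda\ne0$. The Weyl group acts on $H^*(M_\xi;\mathbb R)$, fixing $h$ and sending $x_\lambda$ to $x_{w\lambda}$. So we may assume that the restriction of $y$ to a fiber is the pullback of a Kähler class on some partial flag variety $G/P$.

Since $y^3=0$, we have $\dim G/P\le2$. Hence $G=\mathrm{PGL}(d+1)$ and $G/P=\mathbb CP^d$ with $d\in\{1,2\}$. Up to a scalar, $y$ is then the pullback of a class $c_1(\mathcal O(1))+c'h$ on the bundle of rank-one quotients of some $\bigoplus_k\mathcal O(a_k)$.

The top power of this class is the complete symmetric polynomial of degree two in the numbers $a_k+c'$. That polynomial is positive definite, so all $a_k+c'$ vanish. Thus $\xi=0$ and $c=0$.

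Consequently $\mathbb Rh$ is the only line of classes with cube zero, unless $M_\xi=\mathbb CP^2\times G/B$ and $G$ has type $A_1$ or $A_2$. In type $A_1$ there is one further line, and its classes have square zero. In type $A_2$ there are three further lines, and they lie in a plane that does not contain $h$. In all cases the ring determines the line $\mathbb Rh$. Since $h$ is primitive, the lemma follows. $\square$

*Proof of Theorem 4.1.* In both cases $\xi$ and $\xi'$ are aligned, and $\varphi$ preserves $H^*(S;\mathbb Z)$. In case (1) this follows from Example 2.2 and Lemma 4.3.

The diagram automorphism of Lemma 4.2 lifts to an automorphism of $G$ preserving $H$ and $B$. It induces a biholomorphism over $S$ from $M_{\xi'}$ to another aligned flag bundle. After composing with it, we may assume that $\varphi(x_\lambda)=x'_\lambda$ for all $\lambda$.

In case (1), write $[\Omega]=x_\lambda+\kappa h$. The classes $\sigma_w^*[\Omega]$ are positive, and their average over $W$ is $\kappa h$. So $\kappa>0$. The same holds for $[\Omega']$, which rules out $\varphi(h)=-h$. Thus $\varphi$ is the identity on $H^*(S;\mathbb Z)$ in both cases.

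Now (4.2) gives $(\xi,\xi)=(\xi',\xi')$. For $\lambda\in\mathcal X$, the class $x_\lambda-\langle\lambda,\xi\rangle$ is integral, and so is its image $x'_\lambda-\langle\lambda,\xi\rangle$. By (4.1), the class $\langle\lambda,\xi-\xi'\rangle$ is integral for every $\lambda\in\mathcal X$. This means that $\xi-\xi'\in H^2(S;\mathbb Z)\otimes\Lambda_0$.

Hence (3.1) holds, and $P_\xi$ and $P_{\xi'}$ are topologically isomorphic by Theorem 3.1. Any such isomorphism sends $x_\lambda$ to $x'_\lambda$ and fixes $H^*(S)$. The integral cohomology is torsion-free, so the induced map is $\varphi$. In particular $[\Omega]$ and $[\Omega']$ correspond, and Theorem 2.3 (2) completes the proof. $\square$

Taking $G=\mathrm{GL}(m)$ in Theorem 2.3, and using the equivalence noted after Theorem 3.1, we obtain the following.

**Corollary 4.4.** *Let $a,b\in\mathbb Z^m$ satisfy $\sum a_k=\sum b_k$ and $\sum a_k^2=\sum b_k^2$. Consider the partial flag bundles of any fixed type associated with $\bigoplus\mathcal O(a_k)$ and $\bigoplus\mathcal O(b_k)$ over $\mathbb CP^2$. Kähler forms on them are symplectomorphic whenever their classes are the same linear combination of $h$ and the first Chern classes of the tautological bundles.*

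By [F, Proposition 1.2], two split projective bundles over $\mathbb CP^2$ are isomorphic as symplectic bundles exactly when their degrees satisfy these two equations after a common twist of one of the two vector bundles. So the case of projective bundles is Fanoe's conjecture for $s=2$.

**Example 4.5.** Let $G=\mathrm{PGL}(3)$, and take $\xi$ and $\xi'$ as in Example 3.3. Let $\varpi_1,\varpi_2$ be the fundamental weights, and consider the class $x_{-a\varpi_1-b\varpi_2}+\kappa h$ with $a,b>0$. It is Kähler on $M_\xi$ exactly when $\kappa>7a+7b$, and on $M_{\xi'}$ exactly when $\kappa>5a+8b$. Necessity follows by restriction to the sections $\sigma_w$. For sufficiency, such a class is a positive combination of three nef classes forming a basis of $H^2$.

No diagram automorphism matches these two cones, so the varieties are not isomorphic, by Lemmas 4.2 and 4.3. By Theorem 2.3 (2), they are nevertheless symplectomorphic for every class with
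$$\kappa>\max\{7a+7b,\ 5a+8b\}.$$

By Theorem 2.3 (1), every class in the convex hull of the two cones contains a symplectic form. This convex hull is the region $\kappa>5a+7b$. For $a=b=1$ and $12<\kappa\le13$, we thus obtain symplectic forms whose classes are Kähler on neither variety.

## References

[CHJ] S. Choi, T. Hwang and H. Jang, *Strong cohomological rigidity of Bott manifolds*, arXiv:2202.10920.

[CLS] D. Cox, J. Little and H. Schenck, *Toric varieties*, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

[F] A. Fanoe, *Toric structures on bundles of projective spaces*, J. Symplectic Geom. 12 (2014), 685–724; arXiv:1202.3422.

[FM] M. Finkelberg and I. Mirković, *Semiinfinite flags. I. Case of global curve $\mathbb P^1$*, arXiv:alg-geom/9707010.

[FLS] N. Fujita, E. Lee and D. Y. Suh, *Algebraic and geometric properties of flag Bott–Samelson varieties and applications to representations*, arXiv preprint, 2018.

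[GK] M. Grossberg and Y. Karshon, *Bott towers, complete integrability, and the extended character of representations*, Duke Math. J. 76 (1994), 23–58.

[GLS] V. Guillemin, E. Lerman and S. Sternberg, *Symplectic fibrations and multiplicity diagrams*, Cambridge University Press, 1996.

[KKLS] S. Kaji, S. Kuroki, E. Lee and D. Y. Suh, *Flag Bott manifolds of general Lie type and their equivariant cohomology rings*, arXiv:1905.00303.

[M] D. McDuff, *The topology of toric symplectic manifolds*, Geom. Topol. 15 (2011), 145–190.

[MS] D. McDuff and D. Salamon, *Introduction to symplectic topology*, 3rd ed., Oxford University Press, 2017.

[PT] M. Pabiniak and S. Tolman, *Symplectic cohomological rigidity via toric degenerations*, arXiv:2002.12434.
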